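\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}

\title{Normal Moore spaces and Dowker systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that GCH is consistent with a normal Moore space which is $\aleph_1$-collectionwise Hausdorff but not $\aleph_2$-collectionwise Hausdorff. This answers a question of Tall. Still with GCH, the first failure of this property among normal first countable spaces can be placed at $\kappa^+$ for larger $\kappa$, including singular $\kappa$ of uncountable cofinality.
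\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of ordinals of countable cofinality. A \emph{ladder system} on $S$ is a sequence $\bar\ell=\langle\ell_\gamma:\gamma\in S\rangle$ in which each $\ell_\gamma:\omega\to\gamma$ is strictly increasing and cofinal. A function $f$ with values in $\omega$ \emph{cuts} $\ell_\gamma$ iff $f(\ell_\gamma(n))>n$ for almost all $n$, that is, for all but finitely many $n$. Given a colouring $c$ with values in $\{0,1\}$, we say that $f$ \emph{codes $c$ at $\gamma$} iff for almost all $n$,
\[
f(\ell_\gamma(n))>n\quad\text{or}\quad c(\ell_\gamma(n))=c(\gamma).
\]
So the rungs which survive $f$ must eventually have the colour of the top.

A function which cuts all the ladders codes every colouring. If no function cuts them all, then some rungs always survive, and a colouring may try to give them the wrong colour. We look for systems in which every colouring is coded nevertheless. Dowker, \cite{Do}, asked for the same combination in the setting of filters. There the codes are set mappings into a filter, and the absence of a universal code is called anti-freeness. Such filters were forced by Balogh and Gruenhage in \cite{BG} and by Cummings and Morgan in \cite{CM}. We name the ladder version after them.

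\begin{definition}\label{defsystem}
Dowker systems.\newline
A ladder system $\bar\ell$ on $S\subseteq\kappa^+$ is a \emph{Dowker system on $\kappa^+$} iff:
\begin{enumerate}
\item[$(\aleph)$] For every $\delta<\kappa^+$, some $f:\delta\to\omega$ cuts all the $\ell_\gamma$ with $\gamma\le\delta$.
\item[$(\beth)$] No $f:\kappa^+\to\omega$ cuts all the ladders of $\bar\ell$.
\item[$(\gimel)$] For every $c:\kappa^+\to2$, some $f:\kappa^+\to\omega$ codes $c$ at every $\gamma\in S$.
\end{enumerate}
\end{definition}

Our reason for studying these systems is topological. A space is \emph{$\kappa$-collectionwise Hausdorff} iff the points of any closed discrete set of size at most $\kappa$ have pairwise disjoint neighbourhoods. Fleissner proved in \cite{F74} that if $V=L$ then normal first countable spaces have this property for every $\kappa$. His proof is an induction on $\kappa$ which uses a strong form of diamond at regular cardinals, and one may ask how much of it follows from GCH.

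The first step does not follow. Shelah, \cite{Sh77}, forced GCH together with a ladder system on a stationary subset of $\omega_1$ which has the uniformization property. This yields a normal Moore space which is not $\aleph_1$-collectionwise Hausdorff, see Devlin and Shelah \cite{DS}. At the second step the same route is closed. By Gregory, \cite{Gr}, GCH implies $\diamondsuit_S$ for every stationary $S\subseteq\omega_2$ of points of countable cofinality, so no ladder system on such a set has the uniformization property. Uniformization on points of cofinality $\omega_1$ is consistent with GCH, see \cite{SK}, but the resulting space has character $\aleph_1$. We paraphrase Tall's question about this situation from the problem lists \cite{T} and \cite{W}.

\begin{question}\label{qtall}
Is it consistent with GCH that some normal first countable space, or even a normal Moore space, is $\aleph_1$-collectionwise Hausdorff but not $\aleph_2$-collectionwise Hausdorff?
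\end{question}

We know of no earlier answer, and we shall give a positive one. In view of Fleissner's theorem, the existence of such a space is then independent of ZFC+GCH.

The obstacle is not peculiar to $\omega_2$. By \cite{Sh10}, if $2^\kappa=\kappa^+$ and $\cf(\kappa)>\omega$ then diamond holds on every stationary subset of $\kappa^+$ of points of countable cofinality. For singular $\kappa$ of countable cofinality there is more room, see \cite{Sh84}. Hence the following question is of interest mainly when $\cf(\kappa)>\omega$.

\begin{question}\label{qlarge}
Let $\kappa>\aleph_1$. Is it consistent with GCH that all normal first countable spaces are $\kappa$-collectionwise Hausdorff, while one of them is not $\kappa^+$-collectionwise Hausdorff?
\end{question}

Starting from $L$, we answer this positively for every $\kappa$ below the first weakly compact cardinal, for instance for $\kappa=\aleph_2$ and $\kappa=\aleph_{\omega_1}$.

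The plan of the proof resembles that of the paper of Garti and Hayut \cite{GH} on Dowker filters with $2^\kappa=\kappa^+$, which builds on \cite{BG} and \cite{CM}. Codes are assembled from initial segments, of which there are only $\kappa^+$ many. For anti-freeness one takes an ordinal at the top of an elementary submodel and seeks a copy of it inside the model. The colourings are split into a small family, on which the ordinal and its copy agree, and the rest, whose codes are generic enough not to interfere.

Our proof differs from theirs in two ways. First, an initial segment of the code must not be a function of the corresponding initial segment of the colouring. In the setting of filters the reason is short. Suppose that the set attached to $\beta$ depends only on $c\rest(\beta+1)$, and let $B^i_\beta$ be the set attached to $\beta$ zeros followed by $i$. If $\alpha<\beta$, coding the characteristic function of $\{\beta\}$ forbids $\beta\in B^0_\alpha\wedge\alpha\in B^1_\beta$. So $\beta\mapsto B^0_\beta\cap B^1_\beta$ refutes anti-freeness. This applies to the filters as defined in the 2019 preprint \cite{GH}, and accordingly we use none of its theorems. Our codes are added by an iteration, each one after its colouring.

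Second, a condition in this iteration mentions $\kappa$ many colourings, while a ladder of length $\omega$ can follow only countably many. The countably many are treated by a tree of conditions, a device of Shelah from \cite{Sh77}. All the others are disposed of together by Lemma \ref{lemescape}, a relative of Ulam's matrix.

We fix some conventions. Spaces are Hausdorff. In forcing, $p\le q$ says that $q$ is the stronger condition. The letter $\chi$ denotes a sufficiently large regular cardinal. A set $E\subseteq\nu$ is \emph{non-reflecting} iff $E\cap j$ is not stationary in $j$ for any $j<\nu$ of uncountable cofinality. We shall use the following observation twice.
\begin{enumerate}
\item[$(\circ)$] Let a $T_1$ space consist of a closed discrete set $D$ and isolated points. If any two complementary subsets of $D$ have disjoint neighbourhoods, then the space is normal.
\end{enumerate}
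Indeed, let $H,K$ be disjoint closed sets, and let $U\supseteq H\cap D$ and $U'\supseteq D\setminus H$ be disjoint open sets. Then $(U\setminus K)\cup H$ and $(U'\setminus H)\cup K$ are disjoint and open.

The first lemma turns a Dowker system into a space by the familiar method of making the edges of a graph isolated points.

\begin{lemma}\label{lemspace}
If there is a Dowker system on $\kappa^+$, then there is a metacompact normal Moore space which is $\kappa$-collectionwise Hausdorff but not $\kappa^+$-collectionwise Hausdorff.
\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of $\kappa^+$ and $S\times\omega$. Regard $(\gamma,n)$ as an edge with ends $\gamma$ and $\ell_\gamma(n)$. Edges are isolated. The $k$th basic neighbourhood $U_k(\alpha)$ of $\alpha<\kappa^+$ consists of $\alpha$ and the edges $(\gamma,n)$ with $n\ge k$ which have $\alpha$ as an end.

Two ordinals are joined by at most one edge, so $X$ is Hausdorff and each $U_k(\alpha)$ is clopen. The covers
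\[
\{U_k(\alpha):\alpha<\kappa^+\}\cup\{\{(\gamma,n)\}:\gamma\in S,\ n<k\}\qquad(k\in\omega)
\]
form a development. Every open cover has a refinement made of one basic neighbourhood of each ordinal and the singletons of the edges, and no point lies in more than three of these sets. Thus $X$ is a metacompact Moore space.

For $k:\kappa^+\to\omega$ and $\alpha<\gamma$, the sets $U_{k(\alpha)}(\alpha)$ and $U_{k(\gamma)}(\gamma)$ meet iff
\begin{equation}\label{eqmeet}
\gamma\in S\text{ and }\alpha=\ell_\gamma(n)\text{ for some }n\ge\max\{k(\alpha),k(\gamma)\}.
\end{equation}
If these neighbourhoods were pairwise disjoint, $k$ would cut every ladder. By \ref{defsystem}$(\beth)$, the closed discrete set $\kappa^+$ cannot be separated.

Given $c:\kappa^+\to2$, let $f$ be as in \ref{defsystem}$(\gimel)$. Choose $k\ge f$ so that for each $\gamma\in S$ the finitely many exceptional $n$ are below $k(\gamma)$. Then \eqref{eqmeet} implies $c(\alpha)=c(\gamma)$, so $X$ is normal by $(\circ)$.

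Finally, let $D$ be closed discrete with $|D|\le\kappa$, and take $\delta<\kappa^+$ with $D\cap\kappa^+\subseteq\delta$. Let $f$ be as in \ref{defsystem}$(\aleph)$ and increase it to $k$ in the same way. Then \eqref{eqmeet} never holds below $\delta$. Increasing $k$ further, we arrange $U_{k(\alpha)}(\alpha)\cap D=\{\alpha\}$ for $\alpha\in D\cap\delta$. These sets and the singletons of the edges in $D$ separate $D$.
\end{proof}

For an uncountable cardinal $\kappa$, let $K_\kappa$ be the set of regular cardinals in $[\aleph_1,\kappa]$. The second lemma has the following hypothesis.
\begin{enumerate}
\item[$(*)_\kappa$] There are non-reflecting sets $E_\nu\subseteq\nu$ $(\nu\in K_\kappa)$ of ordinals of countable cofinality such that every $z\in\HH(\chi)$ belongs to a countable $N\prec\HH(\chi)$ with $\sup(N\cap\nu)\in E_\nu$ for all $\nu\in K_\kappa\cap N$.
\end{enumerate}
Note that $(*)_{\aleph_1}$ is a theorem of ZFC: let $E_{\omega_1}$ be the set of countable limit ordinals.

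\begin{lemma}\label{lemescape}
Assume $(*)_\kappa$ and put $\Theta=\kappa^{++}$. There is a function $e:[\Theta]^{\le\aleph_0}\times\Theta\to\omega$ with the following property. For every $z\in\HH(\chi)$ there are a countable $N\prec\HH(\chi)$ with $z,e\in N$ and finite sets $a_n\subseteq N\cap\Theta$ such that, whenever
\begin{enumerate}
\item[$(a)$] $x_n\in N\cap[\Theta]^{\le\aleph_0}$ and $a_n\subseteq x_n$ for every $n\in\omega$,
\item[$(b)$] $A\in N\cap[\Theta]^{\le\kappa}$ and $\xi\in A\setminus N$,
\end{enumerate}
we have $e(x_n,\xi)>n$ for almost all $n$.
\end{lemma}

\begin{proof}
For each limit ordinal $\theta<\Theta$ fix a strictly increasing cofinal map $b_\theta:\cf(\theta)\to\theta$. For $\nu\in K_\kappa$ we define $g_{\nu,j}:j\to\omega$ by induction on $j<\nu$, so that for every $\lambda\in E_\nu$ with $\lambda\le j$:
\begin{equation}\label{eqsteep}
\text{for almost all $n$, all values of $g_{\nu,j}$ on $[b_\lambda(n),\lambda)$ exceed $n$.}
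\end{equation}
At a successor step, extend the previous function arbitrarily. If $j$ is a limit, choose an increasing continuous sequence $\langle j_i:i<\cf(j)\rangle$ cofinal in $j$, with $j_0=0$ and $j_i\notin E_\nu$ for limit $i$. This is possible since $E_\nu$ is non-reflecting. Let $g_{\nu,j}$ agree with $g_{\nu,j_{i+1}}$ on $[j_i,j_{i+1})$. Every $\lambda\in E_\nu\cap j$ lies in an interval $(j_i,j_{i+1}]$, so \eqref{eqsteep} holds for it. If $j\in E_\nu$, we also raise the values on each $[b_j(n),b_j(n+1))$ above $n$.

Given a countable $x\subseteq\Theta$ and $\xi<\Theta$, put
\[
\theta=\min(x\setminus\xi),\qquad\nu=\cf(\theta),\qquad j=\min\{i<\nu:b_\theta(i)\ge\xi\}.
\]
If these are defined, $\nu\in K_\kappa$ and $\sup(x\cap\nu)<j$, let
\[
e(x,\xi)=g_{\nu,j}(\sup(x\cap\nu)).
\]
Otherwise let $e(x,\xi)=0$.

Use $(*)_\kappa$ to find $N$ containing $z,e,\kappa,\Theta$ and the sequence of the $b_\theta$. Write $\lambda_\nu=\sup(N\cap\nu)$ for $\nu\in K_\kappa\cap N$. Enumerate $N\cap\Theta$ in type $\omega$. Let $a_n$ consist of the first $n$ ordinals of the enumeration and, for each $\nu\in K_\kappa$ among them, one element of $N\cap[b_{\lambda_\nu}(n),\lambda_\nu)$.

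Assume $(a)$ and $(b)$. Since $\xi\le\sup A\in N\cap\Theta$, there is a least $\theta\in N\cap\Theta$ above $\xi$, and $N\cap[\xi,\theta)=\varnothing$. The ordinal $\sup(A\cap\theta)$ is in $N$ and is at least $\xi$, so it equals $\theta$. Hence $\theta$ is a limit ordinal of cofinality $\nu\le\kappa$. As $N\cap\theta$ is bounded in $\theta$, we have $\nu>\omega$, so $\nu\in K_\kappa\cap N$. Let $j$ be least with $b_\theta(j)\ge\xi$. For $i\in N\cap\nu$ we have $b_\theta(i)\in N\cap\theta\subseteq\xi$, and therefore $\lambda_\nu\le j$.

Each $x_n$ is a countable element of $N$, so $x_n\subseteq N$ and $\sup(x_n\cap\nu)\in N\cap\nu$. For large $n$ the choice of $a_n$ gives
\[
\min(x_n\setminus\xi)=\theta\quad\text{and}\quad b_{\lambda_\nu}(n)\le\sup(x_n\cap\nu)<\lambda_\nu\le j.
\]
Since $\lambda_\nu\in E_\nu$, the conclusion follows from \eqref{eqsteep}.
\end{proof}

Section \ref{secgch} describes the forcing and answers Question \ref{qtall}. It needs only the two lemmas above and standard facts about forcing. Section \ref{seclarge} deals with Question \ref{qlarge}.

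\section{Dowker systems and the generalized continuum hypothesis}\label{secgch}

We now force a Dowker system and preserve GCH. The argument is the same for every $\kappa$ which satisfies $(*)_\kappa$. A reader interested only in Question \ref{qtall} may take $\kappa=\aleph_1$ throughout.

\begin{theorem}\label{thmmain}
Assume GCH, and let $\kappa$ be an uncountable cardinal satisfying $(*)_\kappa$. There is a forcing notion which adds no $\kappa$-sequences of ordinals, preserves cofinalities and GCH, and adds a Dowker system on $\kappa^+$.

In particular, GCH is consistent with a metacompact normal Moore space which is $\aleph_1$-collectionwise Hausdorff but not $\aleph_2$-collectionwise Hausdorff.
\end{theorem}

\begin{proof}
The second assertion follows from the first, Lemma \ref{lemspace} and $(*)_{\aleph_1}$. Put $\Theta=\kappa^{++}$. A \emph{precondition} $p$ consists of:
\begin{enumerate}
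\item[$(\aleph)$] An ordinal $\delta^p<\kappa^+$, called the height.
\item[$(\beth)$] A ladder system $\bar\ell^p$ on a set $S^p\subseteq\delta^p+1$, all of whose ladders are cut by some $g:\delta^p\to\omega$. We call any such $g$ a \emph{cutter} for $p$.
\item[$(\gimel)$] A support $A^p\in[\Theta]^{\le\kappa}$ and functions $f^p_\xi:\delta^p\to\omega$ for $\xi\in A^p$.
\end{enumerate}
A function pointwise above a cutter is again a cutter. Let $p\le q$ iff $\delta^p\le\delta^q$, $\bar\ell^q\rest(\delta^p+1)=\bar\ell^p$, $A^p\subseteq A^q$, and $f^p_\xi\subseteq f^q_\xi$ for $\xi\in A^p$. The precondition $p\rest\eta$ is obtained by shrinking the support to $A^p\cap\eta$.

By recursion we define sets of preconditions $\PP_\xi$ for $\xi\le\Theta$, and for $\xi<\Theta$ a $\PP_\xi$-name $\dot c_\xi$ of a subset of $\kappa^+$. We identify this subset with its characteristic function. A precondition $p$ is in $\PP_\xi$ iff $A^p\subseteq\xi$ and, for every $\eta\in A^p$, we have $p\rest\eta\in\PP_\eta$ and
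\begin{equation}\label{eqdemand}
p\rest\eta\Vdash_{\PP_\eta}\text{``$f^p_\eta$ codes $\dot c_\eta$ at $\gamma$''}\qquad\text{for all }\gamma\in S^p.
\end{equation}
The sets $\PP_\xi$ increase with $\xi$. Let $\PP=\PP_\Theta$. By GCH, $|\PP_\xi|\le\kappa^+$ for $\xi<\Theta$, so there are at most $\Theta$ nice $\PP_\xi$-names of subsets of $\kappa^+$. By the usual bookkeeping, each of them is $\dot c_\eta$ for some $\eta\ge\xi$.

To check that a precondition $r$ is in $\PP$, we examine the $\eta\in A^r$ in increasing order. So we may assume $r\rest\eta\in\PP_\eta$. For a given $\gamma\in S^r$, the demand \eqref{eqdemand} is then met in either of the following cases:
\begin{enumerate}
\item[$(\dagger_1)$] $f^r_\eta$ cuts $\ell^r_\gamma$.
\item[$(\dagger_2)$] Some $p\in\PP$ satisfies $\eta\in A^p$, $\gamma\in S^p$ and $p\rest(\eta+1)\le r\rest(\eta+1)$.
\end{enumerate}
For example, by $(\dagger_2)$ we may raise the height of a condition, add no ladders, and extend its functions arbitrarily.

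\begin{claim}\label{clmamalgam}
Let $p\in\PP$, $\eta<\Theta$ and $p\rest\eta\le q\in\PP_\eta$. Let $g$ be a cutter for $q$, and let $A^p\setminus\eta\subseteq B\subseteq[\eta,\Theta)$ with $|B|\le\kappa$. Define $r$ by $r\rest\eta=q$, $A^r=A^q\cup B$ and, for $\xi\in B$,
\[
f^r_\xi(\alpha)=
\begin{cases}
f^p_\xi(\alpha)&\text{if $\xi\in A^p$ and $\alpha<\delta^p$,}\\
g(\alpha)&\text{otherwise.}
\end{cases}
\]
Then $p\le r\in\PP$.
\end{claim}

\begin{proof}
Let $\xi\in B$ and $\gamma\in S^q$. If $\xi\in A^p$ and $\gamma\in S^p$, use $(\dagger_2)$. Otherwise $\xi\notin A^p$ or $\gamma>\delta^p$. Then $f^r_\xi$ agrees with $g$ on almost all of $\ell^q_\gamma$, and $(\dagger_1)$ applies.
\end{proof}

It follows that each $\PP_\eta$ is a complete suborder of $\PP$. Taking $\eta=0$ and $q=p\rest0$, we also see that any coordinate can be added to the support.

The \emph{union} of an increasing sequence of conditions is formed by taking the supremum of the heights and the unions of the ladder systems, the supports and the functions. A sequence is \emph{continuous} iff each term with a limit index is the union of the earlier terms.

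\begin{claim}\label{clmunion}
The union of an increasing continuous sequence $\langle p_i:i<j\rangle$ in $\PP$, with $j\le\kappa$ a limit ordinal, is a condition above all the $p_i$. In particular this holds for every increasing $\omega$-sequence.
\end{claim}

\begin{proof}
Write $\delta_i=\delta^{p_i}$. Use a cutter for $p_0$ below $\delta_0$, and a cutter for $p_{i+1}$ on $[\delta_i,\delta_{i+1})$. By continuity, a ladder of the union which is not in $p_0$ first appears in some $p_{i+1}$, and then its top lies in $(\delta_i,\delta_{i+1}]$. So we have defined a cutter for the union. All the demands are met by $(\dagger_2)$.
\end{proof}

Claim \ref{clmunion} lets us decide $\kappa$ values one after another, so $\PP$ adds no $\kappa$-sequences of ordinals. Consider $\kappa^{++}$ conditions. Since $(\kappa^+)^\kappa=\kappa^+$, the $\Delta$-system lemma yields two of them with the same height, the same ladder system, and the same functions at their common coordinates. They are compatible by $(\dagger_2)$. So $\PP$ is $\kappa^{++}$-cc and preserves all cofinalities. As $|\PP|=\kappa^{++}$, a count of nice names shows that GCH holds from $\kappa^+$ on. It holds below $\kappa^+$ because $\kappa$ has no new subsets.

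Let $G\subseteq\PP$ be generic. Put $\bar\ell=\bigcup_{p\in G}\bar\ell^p$, and let $f_\xi:\kappa^+\to\omega$ be the union of the $f^p_\xi$ with $p\in G$. The cutters witness \ref{defsystem}$(\aleph)$. By the chain condition and the bookkeeping, every colouring in $V[G]$ is the value of some $\dot c_\eta$. By \eqref{eqdemand} it is coded by $f_\eta$ at every point of the domain of $\bar\ell$. So \ref{defsystem}$(\gimel)$ holds.

It remains to prove \ref{defsystem}$(\beth)$. We work in $V$. Let $p^*\in\PP$, and let $\dot h$ name a function from $\kappa^+$ to $\omega$. We shall find $r\ge p^*$ and $\gamma\in S^r$ such that $r$ forces that $\dot h$ does not cut $\ell^r_\gamma$.

Take $e$, $N$ and $\langle a_n:n\in\omega\rangle$ from Lemma \ref{lemescape}, with $p^*$, $\dot h$ and the whole iteration in $N$. Put $R=N\cap\Theta$. Choose finite sets $R_0\subseteq R_1\subseteq\cdots$ with union $R$, and functions $u_n:R_n\to2$, so that every $v:R\to2$ extends infinitely many of the $u_n$. For this, list all the functions on a finite set before enlarging the set. A function $v:R\to2$ should be read as a guess at the colours which the $\dot c_\xi$ with $\xi\in R$ will give to $\gamma$.

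For $n\in\omega$ and $v:R\to2$ we construct $p^n_v\in\PP\cap N$ such that:
\begin{enumerate}
\item[$(a)$] $p^0_v=p^*$ and $p^n_v\le p^{n+1}_v$.
\item[$(b)$] The height $\delta_n$, the ladder system $\bar\ell^n$ and the support $A_n$ of $p^n_v$ do not depend on $v$.
\item[$(c)$] For $\xi\in A_n$, the function $f^{n,v}_\xi$ of $p^n_v$ depends only on the restriction of $v$ to $R_n\cap(\xi+1)$.
\end{enumerate}

Suppose the $p^n_v$ are given. All $v\supseteq u_n$ yield the same condition, say $p$. Call step $n$ \emph{active} iff there are $q\in\PP$, an ordinal $\alpha$ and $x\in[\Theta]^{\le\aleph_0}$ such that:
\begin{enumerate}
\item[$(i)$] $p\le q$ and $\delta_n\le\alpha<\delta^q$.
\item[$(ii)$] $q\Vdash\dot h(\alpha)\le n$.
\item[$(iii)$] $q\rest\xi\Vdash_{\PP_\xi}\dot c_\xi(\alpha)=u_n(\xi)$ for every $\xi\in R_n$.
\item[$(iv)$] $a_n\subseteq x$, and $f^q_\xi(\alpha)\ge e(x,\xi)$ for every $\xi\in A_n$.
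\end{enumerate}
The parameters of this statement are in $N$. So if the step is active, we can choose witnesses $q_n,\alpha_n,x_n\in N$. If it is not, put $\alpha_n=\delta_n$ and $x_n=a_n$, and obtain $q_n\in N$ from $p$ by raising the height by one and giving every function the value $n+1$ at $\alpha_n$. In both cases choose a cutter $g_n\in N$ for $q_n$ with $g_n(\alpha_n)>n$.

If $v\supseteq u_n$, let $p^{n+1}_v=q_n$. Otherwise let $\eta\in R_n$ be least with $v(\eta)\ne u_n(\eta)$. By $(b)$ and $(c)$ we have $p^n_v\rest\eta=p\rest\eta\le q_n\rest\eta$. Let $p^{n+1}_v$ be given by Claim \ref{clmamalgam}, applied to $p^n_v$, $q_n\rest\eta$, $g_n$ and $B=A^{q_n}\setminus\eta$. This condition is in $N$.

Thus $f^{n+1,v}_\xi=f^{q_n}_\xi$ if $v$ and $u_n$ agree on $R_n\cap(\xi+1)$. If they disagree there, then $f^{n+1,v}_\xi$ is $f^{n,v}_\xi$ completed by $g_n$, or simply $g_n$ when $\xi\notin A_n$. Hence $(a)$--$(c)$ persist.

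Put $\gamma=\sup_n\delta_n$ and $A=\bigcup_nA_n$. Since $\delta_n\le\alpha_n<\delta_{n+1}$, the sequence $\langle\alpha_n:n\in\omega\rangle$ is a ladder at $\gamma$. Let $\bar\ell^*$ be $\bigcup_n\bar\ell^n$ together with this ladder. By Claim \ref{clmunion} one function cuts all the ladders of $\bigcup_n\bar\ell^n$. Raising its value at each $\alpha_n$ above $n$, we cut all of $\bar\ell^*$.

For $\xi\in A$ let $F^v_\xi:\gamma\to\omega$ be the union of the $f^{n,v}_\xi$. It depends only on the restriction of $v$ to $R\cap(\xi+1)$.

\begin{claim}\label{clmrungs}
Let $v:R\to2$ and $\xi\in A$.
\begin{enumerate}
\item[$(1)$] If $\xi\notin R$, then $F^v_\xi(\alpha_n)>n$ for almost all $n$.
\item[$(2)$] If $\xi\in R$, then for almost all $n$ either $F^v_\xi(\alpha_n)>n$ or $p^{n+1}_v\rest\xi$ forces $\dot c_\xi(\alpha_n)=v(\xi)$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider $n$ so large that $\xi\in A_n$ and, in case $(2)$, $\xi\in R_n$. If $v$ and $u_n$ disagree on $R_n\cap(\xi+1)$, then $F^v_\xi(\alpha_n)=g_n(\alpha_n)>n$. If they agree there and the step is not active, then $F^v_\xi(\alpha_n)=n+1$.

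There remain the active steps at which they agree, and for these we have $p^{n+1}_v\rest(\xi+1)=q_n\rest(\xi+1)$. In case $(2)$ we conclude by $(iii)$. In case $(1)$, clause $(iv)$ gives $F^v_\xi(\alpha_n)\ge e(x_n,\xi)$. Now $\xi\notin N$, and $\xi$ lies in some $A_m\in N$. By Lemma \ref{lemescape}, $e(x_n,\xi)>n$ for almost all $n$.
\end{proof}

Next we show that one of the guesses can be made to come true.

\begin{claim}\label{clmbranch}
There are $v:R\to2$ and $r\in\PP$ such that:
\begin{enumerate}
\item[$(1)$] $\delta^r>\gamma$ and $\bar\ell^r\rest(\gamma+1)=\bar\ell^*$.
\item[$(2)$] $A\subseteq A^r$, and for $\eta\in A$ we have $F^v_\eta\subseteq f^r_\eta$ and $f^r_\eta(\gamma)=e(R,\eta)$.
\item[$(3)$] $r\rest\xi\Vdash_{\PP_\xi}\dot c_\xi(\gamma)=v(\xi)$ for every $\xi\in R$.
\end{enumerate}
\end{claim}

\begin{proof}
By recursion on $\xi\in R\cup\{\Theta\}$ we choose an increasing sequence of conditions $r_\xi\in\PP_\xi$. Each $r_\xi$ will satisfy $(1)$, and $(2)$ with $A\cap\xi$ in place of $A$. For $\xi\in R$ it will decide $\dot c_\xi(\gamma)$, and $v(\xi)$ is defined to be the value decided. Then $r=r_\Theta$ is as required.

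Note that $0\in R$. Start with the condition of height $\gamma+1$, ladder system $\bar\ell^*$ and empty support, and extend it in $\PP_0$ to $r_0$ deciding $\dot c_0(\gamma)$.

Let $\xi>0$ and $\sigma=\sup(R\cap\xi)$. If $\sigma=\max(R\cap\xi)$, let $r'=r_\sigma$. Otherwise let $r'$ be the union of a cofinal $\omega$-subsequence of the conditions chosen so far. In both cases $r'\in\PP_\sigma$ is above all of them, and it satisfies $(2)$ for $A\cap\sigma$.

For $\eta\in A\cap\xi$, the function $F^v_\eta$ and the conditions $p^n_v\rest(\eta+1)$ are determined by the part of $v$ already chosen. Fix a cutter $g$ for $r'$. Form $r''$ by adding to $r'$ the coordinates $\eta\in A\cap[\sigma,\xi)$, where $f^{r''}_\eta$ equals $F^v_\eta$ below $\gamma$, equals $e(R,\eta)$ at $\gamma$, and equals $g$ above $\gamma$. Then
\[
p^n_v\rest(\eta+1)\le r''\rest(\eta+1)\qquad\text{for all such $\eta$ and all $n$.}
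\]

We check \eqref{eqdemand} for such an $\eta$ and for $\gamma'\in S^{r'}$. If $\gamma'<\gamma$, apply $(\dagger_2)$ to $p^n_v$ with $n$ large. If $\gamma'>\gamma$, then $(\dagger_1)$ applies. If $\gamma'=\gamma$ and $\eta\notin R$, then $(\dagger_1)$ applies by Claim \ref{clmrungs}$(1)$. Finally, suppose $\gamma'=\gamma$ and $\eta\in R$. Then $\eta=\sigma=\max(R\cap\xi)$, so $r''\rest\eta=r_\eta$. This condition forces $\dot c_\eta(\gamma)=v(\eta)$ and extends every $p^n_v\rest\eta$. By Claim \ref{clmrungs}$(2)$ it forces that $f^{r''}_\eta$ codes $\dot c_\eta$ at $\gamma$.

Hence $r''\in\PP_\xi$. If $\xi\in R$, extend $r''$ in $\PP_\xi$ to $r_\xi$ deciding $\dot c_\xi(\gamma)$. If $\xi=\Theta$, let $r_\xi=r''$.
\end{proof}

Fix $v$ and $r$ as in Claim \ref{clmbranch}. Then $r\ge p^n_v$ for every $n$, and in particular $r\ge p^*$. Extending $r$, we may assume that $r\Vdash\dot h(\gamma)=k$ for some $k\in\omega$.

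There are infinitely many $n\ge k$ with $u_n\subseteq v$. For each of them, the triple $(q,\alpha,x)=(r,\gamma,R)$ satisfies $(i)$--$(iv)$. So step $n$ was active, and $p^{n+1}_v=q_n$ forces $\dot h(\alpha_n)\le n$. Since $\ell^r_\gamma(n)=\alpha_n$, the condition $r$ forces that $\dot h$ does not cut $\ell^r_\gamma$. This proves \ref{defsystem}$(\beth)$ and the theorem.
\end{proof}

Clause $(\aleph)$ of Definition \ref{defsystem} was secured by freely omitting ladders at limit stages, as one does when adding a non-reflecting stationary set. This suggests the following.

\begin{question}
Is GCH consistent with a Dowker system on $\omega_2$ together with the reflection of every stationary subset of $\{\gamma<\omega_2:\cf(\gamma)=\omega\}$?
\end{question}

\section{Successors of larger cardinals}\label{seclarge}

For $\kappa>\aleph_1$, the hypothesis $(*)_\kappa$ asks for non-reflecting stationary sets at all regular cardinals up to $\kappa$. The constructible universe provides them below the first weakly compact cardinal. Starting from $L$ has a second advantage: Fleissner's theorem survives up to $\kappa$, so $\kappa^+$ becomes the first cardinal at which any normal first countable space fails.

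\begin{theorem}\label{thmlarge}
Assume $V=L$. Let $\kappa$ be an uncountable cardinal, regular or singular, such that no cardinal $\le\kappa$ is weakly compact. Then there is a cofinality preserving generic extension in which:
\begin{enumerate}
\item[$(a)$] GCH holds.
\item[$(b)$] Every normal first countable space is $\kappa$-collectionwise Hausdorff.
\item[$(c)$] Some metacompact normal Moore space is not $\kappa^+$-collectionwise Hausdorff.
\end{enumerate}
\end{theorem}

\begin{proof}
Jensen proved in \cite{J} that in $L$ every regular uncountable cardinal which is not weakly compact has a non-reflecting stationary subset consisting of ordinals of countable cofinality. Choose such a set $E_\nu$ for every $\nu\in K_\kappa$. By Lemma \ref{lemsup} below, these sets witness $(*)_\kappa$. Force as in Theorem \ref{thmmain}. Then $(a)$ holds, and $(c)$ follows from Lemma \ref{lemspace}. No subset of $\kappa$ is added, so $(b)$ follows from Lemma \ref{lemtransfer} below.
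\end{proof}

Two lemmas remain to be proved. The first rests on the mutual stationarity theorem of Foreman and Magidor, \cite{FM}, which reads as follows. Let $K$ be a set of regular uncountable cardinals, and for $\nu\in K$ let $E_\nu\subseteq\nu$ be a stationary set of ordinals of countable cofinality. Then every algebra on $\sup K$ with countably many finitary operations has a subalgebra $Z$ such that $\sup(Z\cap\nu)\in E_\nu$ for all $\nu\in K\cap Z$.

\begin{lemma}\label{lemsup}
The supremum lemma.\newline
For $\nu\in K_\kappa$ let $E_\nu\subseteq\nu$ be a stationary set of ordinals of countable cofinality. Then every $z\in\HH(\chi)$ belongs to a countable $N\prec\HH(\chi)$ with $\sup(N\cap\nu)\in E_\nu$ for all $\nu\in K_\kappa\cap N$.
\end{lemma}

\begin{proof}
Let $K=K_\kappa\cup\{\kappa^+\}$, and let $E_{\kappa^+}$ be the set of all ordinals of countable cofinality below $\kappa^+$. Fix a countable family of Skolem functions for $(\HH(\chi),\in,z)$ which is closed under composition. Restrict them to $\kappa^+$, replacing values outside $\kappa^+$ by $0$. This gives an algebra on $\kappa^+$. Let $Z$ be a subalgebra as in the theorem of Foreman and Magidor, and let $M$ be its Skolem hull in $(\HH(\chi),\in,z)$. Then $M\cap\kappa^+=Z$.

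For each $\nu\in K_\kappa\cap M$ choose a countable cofinal subset $y_\nu$ of $M\cap\nu$. Closing off in $\omega$ steps, find a countable $N\prec M$ with $z\in N$ such that $y_\nu\subseteq N$ whenever $\nu\in K_\kappa\cap N$. For these $\nu$ we have $\sup(N\cap\nu)=\sup(M\cap\nu)\in E_\nu$.
\end{proof}

The second lemma rests on Fleissner's theorem, \cite{F74}: in $L$, every closed discrete subset of a normal first countable space is separated by pairwise disjoint open sets.

\begin{lemma}\label{lemtransfer}
The transfer lemma.\newline
Suppose that every subset of $\kappa$ is constructible. Then every normal first countable space is $\kappa$-collectionwise Hausdorff.
\end{lemma}

\begin{proof}
Let $X$ be such a space and let $D\subseteq X$ be closed discrete. We may assume that $D$ is a cardinal $\le\kappa$. Fix a decreasing neighbourhood base $\langle U_n(d):n\in\omega\rangle$ at each $d\in D$. Let $T$ be the set of all pairs $\{(d,n),(d',m)\}$ with $d\ne d'$ and $U_n(d)\cap U_m(d')\ne\varnothing$. By assumption, $T$ and all functions from $D$ to $\omega$ belong to $L$.

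In $L$, topologize the disjoint union $Y$ of $D$ and $T$ as follows. The points of $T$ are isolated, and the basic neighbourhoods of $d\in D$ are
\[
W_k(d)=\{d\}\cup\{t\in T:(d,n)\in t\text{ for some }n\ge k\}.
\]
The space $Y$ is $T_1$ and first countable, and $D$ is closed discrete in it. For $d\ne d'$,
\begin{equation}\label{eqsame}
W_k(d)\cap W_m(d')=\varnothing\iff U_k(d)\cap U_m(d')=\varnothing.
\end{equation}
Since $X$ is normal, any two complementary subsets of $D$ are separated by neighbourhoods $U_{k(d)}(d)$ for some $k:D\to\omega$. This function is in $L$. So by \eqref{eqsame} and $(\circ)$, the space $Y$ is normal in $L$. Fleissner's theorem gives $k:D\to\omega$ for which the sets $W_{k(d)}(d)$ are pairwise disjoint. By \eqref{eqsame}, so are the sets $U_{k(d)}(d)$.
\end{proof}

Theorem \ref{thmlarge} includes the case $\kappa=\aleph_1$. Thus in Question \ref{qtall} one may even demand that \emph{all} normal first countable spaces be $\aleph_1$-collectionwise Hausdorff.

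The restriction on $\kappa$ comes only from Lemma \ref{lemescape}. The conclusion of that lemma says that a sequence of functions into $\omega$ tends to infinity at all but countably many coordinates. A countably complete nonprincipal ultrafilter on the coordinates is a natural obstacle to this.

\begin{question}
Is it consistent with GCH that $\kappa$ is measurable and there is a Dowker system on $\kappa^+$?
\end{question}

\end{document}
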